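# A Short Proof of the Exponential Bounds on Resonance Widths in a Thin Curved Strip

Claude

*Autonomous unpublished manuscript*

*Abstract.* Duclos, Exner and Meller proved that the resonances of a bent Dirichlet strip with analytic curvature approach the real axis exponentially fast as the strip gets thin. We give an elementary proof of their theorem and of its refinement for meromorphic curvature. Both follow from one estimate, obtained by closing the open channels with a barrier in momentum space and applying the three circles theorem.

## 1 Introduction

A quantum particle in a bent strip with hard walls feels the curvature as an attractive potential, which creates bound states below the continuum [ES]. The analogous states below the higher thresholds are coupled to open channels and can decay. For strips of small width $d$, Duclos, Exner and Šťovíček [DES] constructed the resulting resonances. They also showed that the golden-rule contribution to the widths is exponentially small.

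The bound on the full widths is due to Duclos, Exner and Meller [DEM]. They use an exterior scaling in the momentum variable, in which the Hamiltonian is nonlocal. This requires a functional calculus for non-normal operators, a Feshbach reduction, and localization estimates for the imaginary parts of the deformed operators. The estimates are then revisited to get a sharper bound when the curvature has poles. As reported in [DEM], Nédélec [Ne] obtained the first of the two bounds by microlocal methods. These are the only proofs we know of. For related models of phase-space tunneling see [Ma, Na, GM].

The proof given here needs none of these tools and yields both bounds at once. It consists of two Neumann series, a resolvent identity and Hadamard's three circles theorem.

Its ingredients have the following origins. The use of ordinary dilations and a stability argument to locate the resonance follows [AC, DES]. From [DEM] we take the idea of proving decay across the momentum gap, the position of the cut-offs, and the scale $d^{1/(m+1)}$ in the meromorphic case. The weighted estimate is of the Combes–Thomas and Agmon type [CT, Ag]. Comparison with a self-adjoint operator whose exits are closed is classical for shape resonances [CDKS, HS]. Reaching the real axis by a maximum principle is the method of Stefanov–Vodev and Tang–Zworski; see [TZ] and [St, Sec. 5]. The quasimode theorems there give bounds linear in the quasimode error, which would amount to half of the required exponent. We apply the principle to a quantity that is quadratic in the error. No estimate from these papers is used below.

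## 2 The results

### 2.1 Preliminaries

Let $\gamma$ be the signed curvature of one edge of the strip. In curvilinear coordinates the Dirichlet Laplacian becomes [ES]
$$H=p\,b\,p-\partial_u^2+V,\qquad p:=-i\partial_s ,$$
on $\mathcal H:=L^2(\mathbb R\times(0,d),ds\,du)$, with the Sobolev domain $\mathcal D:=H^2\cap H^1_0$. Here
$$b=\frac1{(1+u\gamma)^2},\qquad V=-\frac{\gamma^2}{4(1+u\gamma)^2}+\frac{u\gamma''}{2(1+u\gamma)^3}-\frac{5u^2\gamma'^2}{4(1+u\gamma)^4}.\tag{2.1}$$
Put $\Sigma_{\alpha,\eta}:=\{s\in\mathbb C:\ |\arg(\pm s)|<\alpha\ \text{ or }\ |\operatorname{Im}s|<\eta\}$. Our hypotheses are those of [DEM]:

- **(a0)** The strip has no self-intersections, and $\gamma\not\equiv0$.
- **(a1)** $\gamma$ is analytic in $\Sigma_{\alpha_0,\eta_0}$ for some $\alpha_0\in(0,\pi/2)$ and $\eta_0>0$.
- **(a2)** In each $\Sigma_{\alpha,\eta}$ with $\alpha<\alpha_0$ and $\eta<\eta_0$, one has $|\gamma(s)|\le c\,(1+|s|)^{-1-\varepsilon}$ for some $c,\varepsilon>0$.

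The transverse operator $-\partial_u^2$ has eigenvalues $E_l=(\pi l/d)^2$, $l\ge1$, with normalized eigenfunctions $\chi_l$. The longitudinal operator
$$A:=p^2+v,\qquad v:=-\gamma^2/4,$$
on $L^2(\mathbb R)$ has finitely many negative eigenvalues $\lambda_1,\dots,\lambda_N$, all simple and isolated. We fix $j\ge2$ and $\lambda=\lambda_n$, and set
$$k:=\sqrt{E_j-E_{j-1}}=\frac{\pi\sqrt{2j-1}}{d}>\frac5d,\qquad r:=\tfrac12\operatorname{dist}\big(\lambda,\sigma(A)\setminus\{\lambda\}\big).$$

For real $\theta$ let $\psi_\theta(s,u):=e^{\theta/2}\psi(e^\theta s,u)$. Fix $\alpha\in(0,\alpha_0/4]$, and let $\mathcal A$ be the dense set of vectors $\psi$ for which $\theta\mapsto\psi_\theta$ extends analytically to $|\theta|<\alpha$. A *resonance* is a pole of the meromorphic continuation of $((H-z)^{-1}\psi,\psi)$ from the upper half-plane, for some $\psi\in\mathcal A$. Real poles are allowed.

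**Proposition 2.1.** *Assume (a0)–(a2). For small $d$ there is exactly one resonance $E_{j,n}(d)$ in the disc $|z-E_j-\lambda_n|<r$, and $\operatorname{Im}E_{j,n}(d)\le0$.*

This is the resonance $E_j+\lambda_n+O(d)$ of [DES, DEM]. The proposition is known, but we prove it in Section 3.

### 2.2 Main theorems

The next two statements are Theorems 2.2 and 2.3 of [DEM].

**Theorem 2.2.** *Assume (a0)–(a2), and let $j\ge2$ and $0<\eta<\eta_0$. There is $C_{\eta,j}$ such that, for all $n$ and all small $d$,*
$$0\le-\operatorname{Im}E_{j,n}(d)\le C_{\eta,j}\,e^{-2\pi\eta\sqrt{2j-1}/d}.$$

**Theorem 2.3.** *Suppose also that $\gamma$ is meromorphic in $\Sigma_{\alpha_0,\eta_1}$ with $\eta_1>\eta_0$. Let the poles nearest to the real axis lie at distance $\eta_p<\eta_1$ from it, and let $m\ge1$ be their highest order. There are $C_j^{(1)},C_j^{(2)}>0$ such that, for all $n$ and all small $d$,*
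$$0\le-\operatorname{Im}E_{j,n}(d)\le C_j^{(1)}\exp\Big\{-\frac{2\pi\eta_p}{d}\sqrt{2j-1}\,\big(1-C_j^{(2)}d^{1/(m+1)}\big)\Big\}.$$

We derive both from the following estimate.

**Theorem 2.4.** *Assume (a0)–(a2), and fix $j\ge2$, $n$ and $\bar\eta>0$. There are $C,d_0>0$ with the following property. Let $d\le d_0$, $0<\eta\le\bar\eta$ and $\sqrt d\le\delta\le\frac14$. Suppose that $\gamma$ is analytic in the strip $|\operatorname{Im}s|<\eta+\delta$ and satisfies there*
$$d\,|\gamma(s)|\le\delta/100.\tag{2.2}$$
*Then*
$$|\operatorname{Im}E_{j,n}(d)|\le C\,d^{-7}e^{-2\eta(1-2\delta)k}.\tag{2.3}$$

**Remarks 2.5.** (i) The right side of (2.3) actually bounds the distance from $E_{j,n}(d)$ to an eigenvalue of an explicit self-adjoint operator; see (5.3).

(ii) Condition (2.2) involves only the size of $\gamma$. Hence Theorem 2.4 applies to singularities other than poles as well.

### 2.3 A sketch of the proofs

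At energies near $E_j$, the bound state in channel $j$ has momenta of order one, while waves in the open channels have $|p|\approx k$ or more. We add a large positive constant to $H$ in the region $|p|>(1-\delta)k$ of all channels other than the $j$-th. The resulting self-adjoint operator has an isolated real eigenvalue in place of the resonance.

We then compare the expectation values of the two resolvents in a Gaussian state. Away from the real axis their difference is quadratic in the amplitude that reaches the barrier, and this amplitude is about $e^{-\eta k}$. Once the two poles are divided out, the difference is a bounded analytic function in a fixed disc. The three circles theorem carries its smallness down to the real eigenvalue, where its value is proportional to the distance between the poles.

Section 3 contains a stability lemma that serves both operators. Section 4 estimates the amplitude, and Section 5 completes the proofs.

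## 3 Complex scaling and stability of the eigenvalue

Constants $C$, and the meaning of "small $d$", may depend on the fixed data $\gamma,\alpha,j,n,\bar\eta$. They do not depend on the variable parameters $d,\delta,\eta,\theta,\sigma$.

We shift the energy and work with
$$K:=H-E_j=pbp+T+V,\qquad T:=-\partial_u^2-E_j .$$
The eigenvalues $t_l=E_l-E_j$ of $T$ satisfy
$$t_j=0,\qquad |t_l|\ge k^2\quad(l\ne j).\tag{3.1}$$
Let $P$ be the projection onto $L^2(\mathbb R)\otimes\chi_j$, and $Q:=1-P$. A *multiplier* is an operator $B$ that acts in the $l$-th mode as a function $B_l(p)$ of the momentum. Let $D_\Gamma$ be the closed disc $|z-\lambda|\le r$, and $\Gamma$ its boundary.

Let $w$ be a normalized eigenfunction of $A$ for $\lambda$. Convolution with a Gaussian is injective, so we can fix $s_0\in\mathbb R$ such that $g(s):=e^{-(s-s_0)^2}$ satisfies $(g,w)\ne0$. Our test vector is
$$\varphi:=g\otimes\chi_j\in\mathcal A .$$

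### 3.1 The dilated operator

For a coefficient $a$, write $a^\theta(s,u):=a(e^\theta s,u)$. Dilation turns $K$ and $A$ into
$$K_\theta=e^{-2\theta}p\,b^\theta p+T+V^\theta,\qquad A_\theta=e^{-2\theta}p^2+v^\theta .$$
By (a1), (a2) and Cauchy's estimates, $|\gamma^{(q)}(s)|\le C(1+|s|)^{-q}$ for $q\le3$ and $|\arg(\pm s)|\le\alpha$. Since $\partial_\theta a^\theta=(s\,\partial_sa)^\theta$, formula (2.1) gives, for $|\theta|<\alpha$ and small $d$,
$$|b^\theta-1|+|\partial_sb^\theta|+|V^\theta-v^\theta|\le Cd,\tag{3.2}$$
$$|b^\theta-b|\le Cd\,|\theta|,\qquad |V^\theta-V|+|v^\theta-v|\le C|\theta|.\tag{3.3}$$

Thus $K_\theta$ is sectorial, and it differs from the m-sectorial multiplier $e^{-2\theta}p^2+T$ by an operator of relative bound $O(d)$. The $K_\theta$ therefore form an analytic family of type A of m-sectorial operators on $\mathcal D$. In particular, the spectrum of each lies in the closure of its numerical range [Ka, V.3 and VII.2].

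### 3.2 Stability

**Lemma 3.1.** *There is $\kappa_0\in(0,\alpha)$ with the following property. Let $0<\sigma\le1$ and $\kappa:=|\theta|+d/\sigma\le\kappa_0$. Let $B$ be a bounded multiplier with $BP=0$ and*
$$|e^{-2\theta}p^2+t_l+B_l(p)|\ge\sigma\,(p^2+k^2)\qquad(l\ne j,\ p\in\mathbb R).\tag{3.4}$$
*Then the spectrum of $L:=K_\theta+B$ in $D_\Gamma$ consists of one algebraically simple eigenvalue $\nu$, and $|\nu-\lambda|\le r/2$. The function*
$$f(z):=(\nu-z)\big((L-z)^{-1}\varphi_\theta,\varphi_{\bar\theta}\big)$$
*is analytic in $D_\Gamma$, with $|f|\le C$ there and $|f(\nu)|\ge1/C$. The constants do not depend on $B$.*

*Proof.* Write $L=L^0+W$, where
$$L^0:=e^{-2\theta}p^2+T+B+v^\theta P,\qquad W:=e^{-2\theta}p(b^\theta-1)p+(V^\theta-v^\theta)+v^\theta Q .$$
The operator $L^0$ commutes with $P$. Let $z\in\Gamma$, and take $\kappa_0$ small.

On $P\mathcal H$ we have $L^0=A_\theta$. The operator $(p^2+1)(A-z)^{-1}$ is bounded uniformly on $\Gamma$, and $\|(A_\theta-A)(p^2+1)^{-1}\|\le C|\theta|$ by (3.3). Hence
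$$\|(p^2+1)(A_\theta-z)^{-1}\|\le C,\qquad\|(A_\theta-z)^{-1}-(A-z)^{-1}\|\le C|\theta| .$$
On $Q\mathcal H$, $L^0$ is the multiplier in (3.4). Since $\sigma k^2\ge1/\kappa\ge2|z|$,
$$\|(p^2+k^2)(L^0-z)^{-1}Q\|\le2/\sigma .$$

By (3.2), $\|W\psi\|\le Cd\,\|(p^2+1)\psi\|+C\|Q\psi\|$. It follows that $\|W(L^0-z)^{-1}\|\le Cd/\sigma$. The Neumann series shows that $L-z$ is invertible and that
$$\|(L-z)^{-1}-(A-z)^{-1}P\|\le C\kappa\qquad(z\in\Gamma).\tag{3.5}$$

The Riesz projection $\Pi:=\frac i{2\pi}\oint_\Gamma(L-z)^{-1}dz$ is thus within $C\kappa$ of the orthogonal projection onto $w\otimes\chi_j$. So it has rank one, which gives the eigenvalue $\nu$ and the analyticity of $f$. Since $(z-\lambda)(A-z)^{-1}$ is analytic in $D_\Gamma$, (3.5) also gives
$$(\nu-\lambda)\Pi=\frac i{2\pi}\oint_\Gamma(z-\lambda)(L-z)^{-1}dz=O(\kappa),$$
so $|\nu-\lambda|\le C\kappa\le r/2$. Finally, $|f|\le C$ by (3.5) and the maximum principle, and
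$$f(\nu)=(\Pi\varphi_\theta,\varphi_{\bar\theta})=|(g,w)|^2+O(\kappa).\qquad\blacksquare$$

### 3.3 Proof of Proposition 2.1

For $0\le\tau<\alpha$ and small $d$, (3.3) gives
$$\operatorname{Im}(e^{-2i\tau}b^{i\tau})\le-b\sin2\tau+Cd\tau\le0,\qquad \operatorname{Im}V^{i\tau}\le C\tau .$$
Hence the numerical range and the spectrum of $K_{i\tau}$ lie in $\operatorname{Im}z\le C\tau$. Fix $\beta\in(0,\kappa_0/2]$, independent of $d$, with $C\beta\le r/2$.

Let $\operatorname{Im}z>r/2$ and $\psi\in\mathcal A$. The function $\theta\mapsto((K_\theta-z)^{-1}\psi_\theta,\psi_{\bar\theta})$ is analytic near the segment $[0,i\beta]$. By unitarity it is constant for real $\theta$, so
$$((K-z)^{-1}\psi,\psi)=((K_{i\beta}-z)^{-1}\psi_{i\beta},\psi_{-i\beta}).\tag{3.6}$$

For real $t$ we have
$$|e^{-2i\beta}p^2+t|=|e^{-i\beta}p^2+e^{i\beta}t|\ge(p^2+|t|)\sin\beta ,$$
as one sees from the imaginary part if $t<0$ and from the real part if $t\ge0$. By (3.1), Lemma 3.1 applies for small $d$ with $\theta=i\beta$, $B=0$ and $\sigma=\sin\beta$. From now on, $\nu$ and $f$ refer to this case.

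The right side of (3.6) continues the left side meromorphically from the upper half of $D_\Gamma$ to the whole disc, and $\nu$ is its only possible pole. In particular,
$$F(z):=((K-z)^{-1}\varphi,\varphi)=\frac{f(z)}{\nu-z}\qquad(z\in D_\Gamma,\ \operatorname{Im}z>0).\tag{3.7}$$
Since $f(\nu)\neq0$, the pole does occur, and $E_{j,n}(d)=E_j+\nu$. Since $F$ is analytic in the upper half-plane, $\operatorname{Im}\nu\le0$. $\blacksquare$

By (3.7), the resonance is a pole of a single Gaussian matrix element. Any deformation for which $\varphi$ is an analytic vector, including the one in [DEM], therefore detects the same number.

## 4 Exponential decay estimate

In this section and in Section 5.1 we assume the hypotheses of Theorem 2.4.

### 4.1 The barrier

Define an orthogonal projection and a self-adjoint operator on $\mathcal D$ by
$$X:=\mathbf 1_{\{|p|>(1-\delta)k\}}\,Q,\qquad \widetilde K:=K+E_jX .$$
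For $l\ne j$ we have
$$|p^2+t_l+E_jX_l(p)|\ge\tfrac\delta2\,(p^2+k^2).\tag{4.1}$$
Indeed, if $|p|\le(1-\delta)k$, the left side is at least $k^2-p^2\ge\delta k^2$ by (3.1). Otherwise it equals $p^2+E_l$, which is at least $\frac13(p^2+k^2)$.

So Lemma 3.1 applies to $\widetilde K$ with $\theta=0$ and $\sigma=\delta/2$, because then $\kappa\le2\sqrt d$. It gives an eigenvalue $\mu$, necessarily *real*, with $|\mu-\lambda|\le r/2$. Moreover,
$$\widetilde F(z):=((\widetilde K-z)^{-1}\varphi,\varphi)=\frac{\tilde f(z)}{\mu-z},\tag{4.2}$$
where $\tilde f$ is analytic in $D_\Gamma$, $|\tilde f|\le C$ there, and $|\tilde f(\mu)|\ge1/C$.

### 4.2 The amplitude at the barrier

Let $\mathcal H_\eta\subset\mathcal H$ be the Hilbert space with norm
$$\|\psi\|_\eta^2:=\|e^{\eta p}\psi\|^2+\|e^{-\eta p}\psi\|^2 .$$
A bounded multiplier has the same norm on $\mathcal H_\eta$ as on $\mathcal H$.

By the Paley–Wiener theorem [PW], $\psi\in\mathcal H_\eta$ if and only if $\psi$ extends analytically in $s$ to $|\operatorname{Im}s|<\eta$ with $\sup_{|y|<\eta}\|\psi(\cdot+iy)\|<\infty$. In that case $\psi(\cdot+iy)=e^{-yp}\psi$. If $a(s,u)$ is bounded and analytic in $s$ in this strip, it follows that $\|e^{-yp}a\psi\|\le\sup|a|\,\|e^{-yp}\psi\|$ for $|y|<\eta$. Letting $y\to\pm\eta$, we get
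$$\|a\psi\|_\eta\le\sup|a|\;\|\psi\|_\eta ,\tag{4.3}$$
with the supremum taken over $|\operatorname{Im}s|<\eta$ and $0<u<d$.

**Lemma 4.1.** *For small $d$ and nonreal $z\in D_\Gamma$, the vector $\psi(z):=(\widetilde K-z)^{-1}\varphi$ satisfies*
$$\|X\psi(z)\|\le C\,|\operatorname{Im}z|^{-1}e^{-\eta(1-2\delta)k}.$$

*Proof.* We raise the low momenta of channel $j$ as well, and treat the added term as a source. Put
$$Y:=\mathbf 1_{\{|p|\le\delta k\}}P,\qquad M:=p^2+T+E_jX+\delta^2k^2Y,$$
$$U:=p(b-1)p+V=(b-1)p^2-i(\partial_sb)\,p+V .$$
The equation for $\psi=\psi(z)$ becomes
$$(M+U-z)\psi=h,\qquad h:=\varphi+\delta^2k^2Y\psi .\tag{4.4}$$
Since $g$ is a Gaussian and $Y$ restricts the momentum, $h\in\mathcal H_\eta$ and
$$\|h\|_\eta\le C+2\delta^2k^2e^{\eta\delta k}\|\psi\| .\tag{4.5}$$

We compare both $M$ and $U$ with the multiplier $\Lambda:=\delta p^2+\delta^2k^2$. We have $|M_l(p)|\ge\Lambda(p)/2$ in every mode. For $l\ne j$ this follows from (4.1), and for $l=j$ from the definition of $Y$. As $\Lambda\ge25/d$ and $z$ is bounded, $G:=(M-z)^{-1}$ satisfies, for small $d$,
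$$\|\Lambda G\|\le4.\tag{4.6}$$

In the strip $|\operatorname{Im}s|<\eta$, condition (2.2) and Cauchy's estimates give
$$|u\gamma|\le\frac\delta{100},\qquad|u\gamma'|\le\frac1{100},\qquad|u\gamma''|\le\frac1{50\,\delta}.$$
We insert these in (2.1), using $1\le1/\delta\le\delta/d$ and $k>5/d$:
$$|b-1|\le3|u\gamma|\le\frac\delta{24},\qquad|\partial_sb|\le3|u\gamma'|\le\frac{2\delta^{3/2}k}{24},$$
$$|V|\le|\gamma|^2+|u\gamma''|+2|u\gamma'|^2\le\frac{\delta^2}{d^2}\le\frac{\delta^2k^2}{24}.$$
Each of $\delta p^2$, $2\delta^{3/2}k|p|$ and $\delta^2k^2$ is at most $\Lambda$. By (4.3), therefore, $\|U\Lambda^{-1}\|\le\frac18$ on $\mathcal H_\eta$ as well as on $\mathcal H$. With (4.6) this gives $\|UG\|\le\frac12$ on both spaces.

The bound on $\mathcal H$ shows that the solution of (4.4) is
$$\psi=G\sum_{q\ge0}(-UG)^qh .$$
The bound on $\mathcal H_\eta$ shows that the same series converges there. Hence $\psi\in\mathcal H_\eta$, and by (4.5) and (4.6),
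$$\|\psi\|_\eta\le\frac{8}{\delta^2k^2}\|h\|_\eta\le C\big(1+e^{\eta\delta k}\|\psi\|\big).$$
It remains to use $\|\psi\|\le\|\varphi\|/|\operatorname{Im}z|$ and $\|X\psi\|\le e^{-\eta(1-\delta)k}\|\psi\|_\eta$. $\blacksquare$

## 5 Concluding the proofs

### 5.1 Proof of Theorem 2.4

Let $\mathcal E:=d^{-7}e^{-2\eta(1-2\delta)k}$. For nonreal $z$, write $R:=(K-z)^{-1}$ and $\widetilde R:=(\widetilde K-z)^{-1}$. Applying the resolvent identity twice gives
$$R-\widetilde R=\widetilde R\,X\,(E_j+E_j^2R)\,X\,\widetilde R .$$
Hence
$$F(z)-\widetilde F(z)=\big((E_j+E_j^2R)\,X\psi(z),\,X\psi(\bar z)\big).$$
We have $E_j\le Cd^{-2}$ and $\|R\|\le1/|\operatorname{Im}z|$. So Lemma 4.1, used at $z$ and at $\bar z$, yields
$$|F(z)-\widetilde F(z)|\le C\mathcal E\qquad(z\in D_\Gamma,\ \operatorname{Im}z\ge d).\tag{5.1}$$

The function
$$\Phi(z):=(\mu-z)f(z)-(\nu-z)\tilde f(z)$$
is analytic in $D_\Gamma$. By (3.7) and (4.2), it equals $(\mu-z)(\nu-z)(F-\widetilde F)$ in the upper half of the disc. Therefore
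$$|\Phi|\le C\ \text{ in }D_\Gamma,\qquad|\Phi|\le C\mathcal E\ \text{ in }D_\Gamma\cap\{\operatorname{Im}z\ge d\}.\tag{5.2}$$

Put $\rho:=r/8$, and draw the circles with centre $\mu+i\rho$ and radii $\rho-d$, $\rho$ and $2\rho$. All three lie in $D_\Gamma$. The smallest lies in $\operatorname{Im}z\ge d$, and the middle one passes through $\mu$. By Hadamard's theorem, the logarithm of the maximum of $|\Phi|$ on concentric circles is a convex function of the logarithm of the radius. So (5.2) gives
$$|\Phi(\mu)|\le C\,\mathcal E^{1-t},\qquad t:=\frac{\log\big(\rho/(\rho-d)\big)}{\log\big(2\rho/(\rho-d)\big)}\le Cd .$$
Because $kd$ is constant, $\mathcal E^{-t}\le e^{2\eta kt}\le C$. Thus $|\Phi(\mu)|\le C\mathcal E$.

On the other hand, $\Phi(\mu)=(\mu-\nu)\tilde f(\mu)$ and $|\tilde f(\mu)|\ge1/C$. We conclude that
$$|E_{j,n}(d)-(E_j+\mu)|=|\nu-\mu|\le C\mathcal E .\tag{5.3}$$
Since $E_j+\mu$ is real, (2.3) follows. $\blacksquare$

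### 5.2 Proof of Theorems 2.2 and 2.3

The sign of $\operatorname{Im}E_{j,n}(d)$ is given by Proposition 2.1. As $n$ takes finitely many values, it suffices to treat one of them.

*Proof of Theorem 2.2.* Given $\eta<\eta_0$, fix $\eta'\in(\eta,\eta_0)$. Then fix $\delta\in(0,\frac14]$ so small that
$$\eta'+\delta<\eta_0,\qquad \eta'(1-2\delta)>\eta .$$
By (a2), $\gamma$ is bounded in $|\operatorname{Im}s|<\eta'+\delta$. So Theorem 2.4 applies to $\eta'$ and $\delta$ for all small $d$, and
$$|\operatorname{Im}E_{j,n}(d)|\le Cd^{-7}e^{-2\eta'(1-2\delta)k}\le C_{\eta,j}\,e^{-2\eta k}.\qquad\blacksquare$$

*Proof of Theorem 2.3.* Outside a compact rectangle, the strip $|\operatorname{Im}s|\le\eta_p$ lies in $\Sigma_{\alpha_0/2,\eta_0/2}$, where $\gamma$ is bounded. The rectangle contains finitely many poles, all on the lines $|\operatorname{Im}s|=\eta_p$ and of order at most $m$. Hence there is $c_\gamma$ with
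$$|\gamma(s)|\le c_\gamma\,(\eta_p-|\operatorname{Im}s|)^{-m}\qquad(|\operatorname{Im}s|<\eta_p).$$

Choose $c\ge1$ with $c^{m+1}\ge100\,c_\gamma$, and set
$$\delta:=c\,d^{1/(m+1)},\qquad\eta:=\eta_p-2\delta .$$
For small $d$ we have $\eta>0$ and, since $m\ge1$, also $\sqrt d\le\delta\le\frac14$. In the strip $|\operatorname{Im}s|<\eta+\delta$,
$$d\,|\gamma(s)|\le c_\gamma\,d\,\delta^{-m}=c_\gamma\,c^{-m-1}\delta\le\delta/100 .$$
So Theorem 2.4 applies with $\bar\eta=\eta_p$.

Now $\eta(1-2\delta)\ge\eta_p-2(1+\eta_p)\delta$. Also $d^{-7}\le e^{\delta k}$ for small $d$, because $\delta k\ge5d^{-1/2}$. Therefore
$$|\operatorname{Im}E_{j,n}(d)|\le C\exp\{-2\eta_pk+(4\eta_p+5)\,\delta k\}.$$
This is the assertion, with $C_j^{(2)}=c\,(4\eta_p+5)/(2\eta_p)$. $\blacksquare$
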